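\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Property M for nilradicals]
{Cohomology of truncated current Lie algebras and Hanlon's Property M for nilradicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B56; Secondary 17B30, 17B22, 14F10}

\begin{abstract}
We determine which nilradicals of parabolic subalgebras of complex simple Lie algebras have Hanlon's Property M, apart from two block types, one in $\mathfrak{sl}_5$ and one in $\mathfrak{sl}_6$. The answer consists of abelian algebras, Heisenberg algebras, and one further series in type $A$. For the other nilradicals, the cohomology of the truncated current algebra exceeds the predicted size by an exponential factor.
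\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a finite-dimensional complex Lie algebra, and let
$$
L_N = L\otimes \C[t]/(t^N), \qquad [x\otimes a, y\otimes b] = [x,y]\otimes ab,
$$
be its truncated current algebra. It is a degeneration of the direct sum of $N$ copies of $L$, so its cohomology is at least as large as $H^*(L)^{\otimes N}$. One says that $L$ has \textit{Property M} if
$$
H^*(L_N) \simeq H^*(L)^{\otimes N}
$$
as graded vector spaces for every $N$. Hanlon \cite{hanlon} conjectured this for semisimple Lie algebras, for nilradicals of their parabolic subalgebras, and for Heisenberg algebras. The semisimple case is the strong Macdonald theorem of Fishel, Grojnowski and Teleman \cite{fgt}. For nilradicals, Kumar \cite{kumar} showed that the conjecture is false in general. This leaves the problem of deciding for which nilradicals it is true.

We solve this problem for all Borel subalgebras, for all maximal parabolic subalgebras, and for all parabolic subalgebras outside type $A$. In type $A$ we solve it except for the parabolic subalgebras with three diagonal blocks of sizes $1,2,2$ or $1,2,3$; these we are unable to decide. With this exception, a nilradical has Property M if and only if it is abelian, or Heisenberg, or comes from three blocks of sizes $1,1,c$. In the remaining cases the ratio $\dim H^*(L_N)/(\dim H^*(L))^N$ grows exponentially with $N$.

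In \S 1 we show that Property M passes to Levi subsystems. In \S 2 we prove that the cohomology of a certain abelian current algebra, with coefficients in any representation of a symplectic group, does not jump under degeneration. In \S 3 this gives the positive half of the answer. In \S 4 we exhibit ten nilradicals without Property M. In \S 5 we show that each of the remaining nilradicals reduces to one of these ten, and so obtain the classification (Theorem \ref{main}).

The closest earlier results we know are those of Kumar and of Hanlon and Wachs. The failure of Property M for strictly upper triangular matrices should be credited to Kumar, although our proofs do not use his work. Hanlon and Wachs \cite{hw} verified the conjecture in the two extreme graded components for the $3$-dimensional Heisenberg algebra. Heisenberg algebras of higher dimension are listed as an open case in \cite{sen}.

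In \S 3, like Zusmanovich \cite[\S 4]{zus}, we split the cochain complex of a current algebra by the Cauchy formula. The positive cases reduce to the cohomology of abelian current algebras with coefficients, whose low degrees were studied in \cite[\S 3]{zus}. We handle all degrees with the help of Kato's exotic Springer correspondence \cite{kato1} and the Fourier transform, used as by Hotta and Kashiwara \cite{hk}. In the negative cases, we write the Euler characteristic as a product. We estimate this product on the unit circle, a device due to Deninger and Singhof \cite{ds}, at points which depend on $N$.

\section*{Notations}

The ground field is $\C$, and all Lie algebras are finite-dimensional.

$H^*(L,W)$ and $C^*(L,W)$ are the cohomology and the cochain complex of $L$ with coefficients in $W$; trivial coefficients are omitted. We put $b(L)=\dim H^*(L)$.

If $L$ is graded, a linear function on a homogeneous component receives the same weight as that component. A subscript $\mu$ denotes the part of weight $\mu$.

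For a monic polynomial $f$ of degree $N$, we put $A_f=\C[t]/(f)$. The linear function $\tau$ on $A_f$ is the coefficient of $t^{N-1}$ in the basis $1,t,\dots,t^{N-1}$. The bilinear form $\tau(aa')$ is nondegenerate.

$Y_\lambda$ is the Schur functor of a partition $\lambda$, and $\lambda'$ is the transposed partition.

For a root system $\Phi$ and a real linear function $\xi$ on its span, $\n(\Phi,\xi)$ is the sum of the root spaces with $\xi(\alpha)>0$. Choose a base on which $\xi\ge0$, and call the nodes with $\xi>0$ \textit{crossed}. Then $\n(\Phi,\xi)$ is the nilradical of the standard parabolic subalgebra with these crossed nodes. We denote it also by the type followed by the crossed nodes, as in $D_4[3,4]$. Numbering of nodes and coordinates $e_i$ follow Bourbaki, and $\xi_i=\xi(e_i)$. In type $A$, the \textit{block type} is the sequence of sizes of the diagonal blocks.

We use Kostant's theorem \cite{kostant} in the following form. The cohomology of a nilradical is a direct sum of irreducible modules over the Levi subalgebra, one for each element $w$ of the Weyl group such that $w\rho$ is dominant for the Levi subalgebra. This module has extreme weight $\rho-w\rho$, and its dimension is given by Weyl's formula evaluated at $w\rho$.

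\section{Two lemmas on Property M}

The first lemma is well known; cf.\ \cite[\S 2.3]{fgt}.

\begin{lemma}\label{semi}
Let $L$ be a Lie algebra graded by an abelian group.
\begin{enumerate}
\item $L$ has Property M if and only if $b(L_N)=b(L)^N$ for all $N$. In this case
$\dim H^*(L_N)_\mu=\dim (H^*(L)^{\otimes N})_\mu$ for all $\mu$.
\item The limit $\gamma(L)=\lim b(L_N)^{1/N}$ exists, $\gamma(L)\ge b(L)$, and equality holds if and only if $L$ has Property M.
\end{enumerate}
\end{lemma}

\begin{proof}
Using the basis of monomials, regard all the complexes $C^*(L\otimes A_f)$ with $\deg f=N$ as one graded space with a differential depending polynomially on $f$. The polynomials $s^Nf(t/s)$ define algebras isomorphic to $A_f$ for $s\ne0$, and tend to $t^N$ as $s\to0$. By semicontinuity,
$$
\dim H^i(L_N)_\mu\ge\dim H^i(L\otimes A_f)_\mu
$$
for all $i$ and $\mu$. Taking $f$ with distinct roots and applying the K\"unneth formula, we get (1). Taking $f=t^{N'}(t-1)^{N''}$, we get $b(L_{N'+N''})\ge b(L_{N'})b(L_{N''})$. By Fekete's lemma, the limit $\gamma(L)$ exists and equals $\sup_N b(L_N)^{1/N}$. This proves (2).
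\end{proof}

\begin{lemma}\label{hered}
Let $L=\bigoplus_{r\in\mathbb R}L^r$ be a graded nilpotent Lie algebra with Property M. Then $L^0$ has Property M.
\end{lemma}

\begin{proof}
Put $L^+=\bigoplus_{r>0}L^r$ and $\mu=\sum_{r>0}r\dim L^r$. The largest weight in $C^*(L_N)$ is $N\mu$. The corresponding subcomplex is $\omega\wedge C^*(L^0_N)$, where $\omega$ is the product of a basis of $(L^+_N)^*$.

In $d\omega$, the only surviving terms are those given by the trace of the action of $L^0_N$ on $L^+_N$, and this trace is zero by nilpotency. In the differential of an element of $(L^0_N)^*$, the terms of weights $(r,-r)$ with $r>0$ are annihilated by $\omega$. So this subcomplex is isomorphic to $C^*(L^0_N)$, up to shift and sign. Applying this for the given $N$ and for $N=1$, and using Lemma \ref{semi}, we obtain
$$
b(L^0_N)=\dim H^*(L_N)_{N\mu}=\dim (H^*(L)^{\otimes N})_{N\mu}=b(L^0)^N. \qedhere
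$$
\end{proof}

A \textit{Levi subsystem} of $\Phi$ is the intersection $\Psi$ of $\Phi$ with a subspace. There is a linear function which vanishes on $\Psi$ and on no other root. Grading $\n(\Phi,\xi)$ by this function, we get:

\begin{corollary}\label{levi}
If $\n(\Phi,\xi)$ has Property M, then so does $\n(\Psi,\xi)$ for each Levi subsystem $\Psi$.
\end{corollary}

We will produce Levi subsystems mostly in two ways. One is to keep only some of the coordinates $e_i$. The other is to \textit{contract} a single bond of the Dynkin diagram, that is, to replace the two simple roots it joins by their sum. The resulting set is a base of the subsystem of roots having equal coefficients at these two nodes. The new node is crossed if and only if at least one of the two old ones is.

\section{Cohomology of an abelian current algebra}

Equip $A_f\oplus A_f$ with the symplectic form
$$
\langle (a,b),(a',b')\rangle=\tau(ab'-ba').
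$$
The operators $(a,b)\mapsto(cb,0)$, $c\in A_f$, form an abelian subalgebra $\fa_f$ of the symplectic Lie algebra. It is the current algebra of a root subalgebra of $\mathfrak{sl}_2$.

Take the basis of monomials in the first copy of $A_f$, and the $\tau$-dual basis in the second. This identifies $A_f\oplus A_f$, for all $f$ of degree $N$, with the standard symplectic space $V=\C^N\oplus\C^N$. If $C_f$ is the companion matrix of $f$, then
\begin{equation}\tag{2.1}
\fa_f=\left\{\begin{pmatrix}0&T\\0&0\end{pmatrix} \;\middle|\; TC_f^\top=C_fT\right\}.
\end{equation}
Indeed, the equation says that $T$ is a homomorphism of $A_f$-modules. In particular, its solutions are symmetric matrices and form a space of dimension $N$. Put $G=Sp(V)$.

\begin{theorem}\label{flat}
For each finite-dimensional $G$-module $W$ and each $i$, the dimension of $H^i(\fa_f,W)$ is the same for all monic polynomials $f$ of degree $N$.
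\end{theorem}

We will realize these cohomology groups, for all $f$ and $W$ at once, inside a $D$-module.

Let $\mathfrak p\simeq\wedge^2V$ be the space of operators $X$ on $V$ with $\langle Xu,v\rangle=\langle u,Xv\rangle$, and let $E=V\oplus\mathfrak p$. For $X\in\mathfrak p$, the Pfaffian gives a monic polynomial
$$
f_X=t^N+P_1(X)t^{N-1}+\dots+P_N(X),\qquad f_X^2=\det(t-X).
$$
Here $P_k$ is a $G$-invariant homogeneous polynomial of degree $k$. Every monic $f$ occurs, for $X=\operatorname{diag}(C_f,C_f^\top)$. So $R=\C[P_1,\dots,P_N]$ is the ring of polynomial functions on the space of all $f$. Let $\m=(P_1,\dots,P_N)\subset R$. Its zero set in $E$ is the \textit{exotic nilpotent cone}
$$
\mathfrak N=\{(v,X)\mid X\text{ is nilpotent}\}.
$$

Fix a Borel subgroup $B\subset G$ and a maximal torus in it. Let $E^+$ be the sum of the positive weight spaces of $E$, and $E^0$ the zero weight space, which has dimension $N$. Consider the natural maps
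$$
\nu\colon F=G\times^BE^+\to E,\qquad \pi\colon\widetilde E=G\times^B(E^0\oplus E^+)\to E.
$$
We need the following results of Kato (\cite[Theorems 1.2 and 1.14, \S 8]{kato1}; see also \cite[\S\S 2--3]{kato2}).
\begin{itemize}
\item[(K1)] $\mathfrak N$ consists of finitely many $G$-orbits, and all stabilizers are connected.
\item[(K2)] $\nu$ is a semismall resolution of $\mathfrak N$. The dimension of the fiber over each orbit is exactly half the codimension of that orbit in $\mathfrak N$.
\end{itemize}

Identify $E^*$ with $E$ by the symplectic form on $V$ and the trace form on $\mathfrak p$. Then each $P_k$ defines a $G$-invariant differential operator $P_k(\partial)$ with constant coefficients.

\begin{lemma}\label{dmod}
Let $M$ be a $G$-equivariant $D$-module on $E$ on which all $P_k(\partial)$ act locally nilpotently. Then the local cohomology $H^j_\m(M)$ vanishes for $j\ne N$.
\end{lemma}

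\begin{proof}
Local cohomology commutes with direct limits, so we may assume that $M$ is finitely generated. Its Fourier transform $\widehat M$ is then a coherent equivariant $D$-module supported on $\mathfrak N$. By (K1), $\widehat M$ has finite length, and each of its simple subquotients is the minimal extension of the trivial connection on an orbit (cf.\ \cite[\S 11.6]{htt}). By the long exact sequence, we may assume that $M$ is simple.

By (K2) and the decomposition theorem, the direct image $\nu_+\cO_F$ is concentrated in degree $0$, and contains the minimal extension from each orbit as a direct summand. So $\widehat M$ is a direct summand of $\nu_+\cO_F$.

The Fourier transform commutes with the direct image along $G/B$, and exchanges the $D$-modules of delta functions on a subbundle of $G/B\times E$ and on its annihilator (see \cite{bry}, \cite{hk}). The annihilator of $E^+$ is $E^0\oplus E^+$. Hence $M$ is a direct summand of $\pi_+\cO_{\widetilde E}$.

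In an element $(v,X)$ of $E^0\oplus E^+$, the operator $X$ is triangular, with diagonal part equal to the $E^0$-component. Therefore $\pi^{-1}(\mathfrak N)$ is the smooth subvariety $F$ of codimension $N$ in $\widetilde E$. Local cohomology commutes with direct images \cite[\S 1.7]{htt}, so
$$
R\Gamma_{\mathfrak N}\,\pi_+\cO_{\widetilde E}\simeq\pi_+R\Gamma_F\,\cO_{\widetilde E}\simeq\nu_+\cO_F[-N].
$$
The right side is concentrated in degree $N$.
\end{proof}

Let $\mathcal U\subset E$ be the open set of pairs $(v,X)$ such that $v,Xv,\dots,X^{N-1}v$ are linearly independent.

\begin{lemma}\label{geom}
There is a bounded complex $C_W$ of finitely generated projective $R$-modules whose fiber at $f$ is $C^*(\fa_f,W)$, and such that
$$
H^i(C_W)\simeq\big(H^i(\mathcal U,\cO)\otimes W\big)^G
$$
as $R$-modules.
\end{lemma}

\begin{proof}
The expression $\langle X^iv,X^jv\rangle$ is both symmetric and skew-symmetric in $i,j$, so the subspace $\C[X]v$ is isotropic. For $(v,X)\in\mathcal U$ it is thus a Lagrangian subspace with basis $v,\dots,X^{N-1}v$. The isotropic $N$-frames form a single orbit $G/U$, where $U$ consists of the matrices $\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$ with $T$ symmetric. So $\mathcal U=G\times^UZ$, where $Z$ is the fiber over the standard frame. It consists of the operators
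$$
X=\begin{pmatrix}C_f&S\\0&C_f^\top\end{pmatrix},\qquad S^\top=-S,
$$
and $f_X=f$ for them. Hence $\C[Z]=R[S]$, the polynomial ring over $R$ in the entries of $S$. The group $U$ fixes $f$ and acts by translations
$$
S\mapsto S+\delta(T),\qquad \delta(T)=TC_f^\top-C_fT.
$$
Since $Z$ is affine, $G$ is reductive and $U$ is unipotent, Frobenius reciprocity (see \cite[Part I, Chapters 4--5]{jantzen}) gives
\begin{equation}\tag{2.2}
\big(H^i(\mathcal U,\cO)\otimes W\big)^G\simeq H^i(\mathfrak u,R[S]\otimes W),
\end{equation}
where $\mathfrak u$ is the Lie algebra of $U$, identified with the space of symmetric matrices.

By (2.1), the kernel of $\delta$ at $f$ is $\fa_f$. As $\binom{N+1}2-N=\binom N2$, the map $\delta$ from symmetric to skew-symmetric matrices is surjective for each $f$. Hence $\mathfrak u\otimes R=\fa\oplus\mathfrak c$, where $\fa=\ker\delta$ is a projective $R$-module with fibers $\fa_f$, and $\mathfrak c$ is mapped isomorphically onto the skew-symmetric matrices over $R$. Let $\sigma$ be the inverse of this isomorphism, and let $C_W$ be the $R$-linear cochain complex of $\fa$ with coefficients in $R\otimes W$.

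The algebra $\fa$ acts trivially on $R[S]$, and $\mathfrak c$ acts on it by the $R$-linear combinations of all partial derivatives. The operator $\sigma(S)$ on $R[S]\otimes W$ is nilpotent, and commutes with the action of $\mathfrak u$ on the factor $W$. Conjugation by $\exp\sigma(S)$ removes the action of $\mathfrak c$ on $W$ and does not change the action of $\fa$. So the complex computing the right side of (2.2) is the tensor product over $R$ of $C_W$ and the de Rham complex of $R[S]$. The latter is homotopy equivalent to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
The space $M=H^i(\mathcal U,\cO)$ is a $G$-equivariant $D$-module on $E$. Dilations of $\mathfrak p$ preserve $\mathcal U$ and commute with $G$, so they grade $M$. By Lemma \ref{geom}, each $M_W=(M\otimes W)^G$ is a finitely generated graded $R$-module, and so its degrees are bounded below. The operators $P_k(\partial)$ commute with $G$ and lower the degree. Hence they act locally nilpotently on $M$.

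By Lemma \ref{dmod}, $H^j_\m(M_W)=0$ for $j<N$. By the Auslander--Buchsbaum formula, $M_W$ is a free $R$-module. Thus all cohomology modules of $C_W$ are free, and their formation commutes with passing to fibers. So $\dim H^i(\fa_f,W)$ equals the rank of $M_W$ for every $f$.
\end{proof}

\section{Nilradicals with Property M}

For $c\ge1$, consider the following Lie algebras of dimension $2c+1$, in which $1\le i\le c$ and the products not shown are zero:
$$
\mathfrak s_c=\langle e,x_i,y_i\rangle,\quad [e,x_i]=y_i;\qquad\quad
\mathfrak h_c=\langle x_i,y_i,z\rangle,\quad [x_i,y_i]=z.
$$
The first is the nilradical of block type $(1,1,c)$ or $(c,1,1)$. The second is the Heisenberg algebra, the nilradical of block type $(1,c,1)$.

\begin{theorem}\label{pos}
The algebras $\mathfrak s_c$ and $\mathfrak h_c$ have Property M.
\end{theorem}

\begin{proof}
The algebra $\mathfrak s_c\otimes A_f$ is the semidirect sum of $\fa_f$ and the abelian ideal $V\otimes\C^c$. So its cochain complex is $C^*(\fa_f,\wedge^*(V\otimes\C^c)^*)$. By the Cauchy formula,
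$$
H^n(\mathfrak s_c\otimes A_f)\simeq\bigoplus_\lambda H^{n-|\lambda|}\big(\fa_f,Y_\lambda(V^*)\big)\otimes Y_{\lambda'}(\C^c)^*.
$$
By Theorem \ref{flat}, the dimension of the right side does not depend on $f$. Comparing $f=t^N$ with a polynomial with distinct roots, we get Property M for $\mathfrak s_c$.

To pass to $\mathfrak h_c$, let $L=L'\oplus L''$ be a Lie algebra with $[L',L']\subseteq L''$ and $L''$ central. Use the basis of monomials of $A_f$ in $L'\otimes A_f$, and the $\tau$-dual basis in $L''\otimes A_f$. The multiplication constants of $A_f$ with respect to these bases are $\tau(t^{p+q+r})$. Each term of the differential of $C^*(L\otimes A_f)$ is a product of two exterior multiplications by elements of $(L'\otimes A_f)^*$ and one contraction with an element of $L''\otimes A_f$.

Identify $\wedge^*(L''\otimes A_f)^*$ with $\wedge^*(L''\otimes A_f)$ by means of a volume form. Contractions then become exterior multiplications. Up to sign and regrading, the complex becomes the exterior algebra of $(L'\otimes A_f)^*\oplus(L''\otimes A_f)$, with the differential given by multiplication by a cubic element. For $\mathfrak h_c$ and $\mathfrak s_c$ these elements are, respectively,
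$$
\sum_{i,p,q,r}\tau(t^{p+q+r})\,x^*_{ip}\wedge y^*_{iq}\wedge z_r
\quad\text{and}\quad
\sum_{i,p,q,r}\tau(t^{p+q+r})\,e^*_p\wedge x^*_{iq}\wedge y_{ir}.
$$
They coincide after renaming the variables. So $b(\mathfrak h_c\otimes A_f)=b(\mathfrak s_c\otimes A_f)$ for all $f$, and Lemma \ref{semi} completes the proof.
\end{proof}

\begin{remark}
The same renaming shows that, for a nilradical with three blocks, Property M does not depend on the order of the blocks.
\end{remark}

\section{Nilradicals without Property M}

Grade $\n_N$ by the root lattice and by the degree in $t$. The graded Euler characteristic of $C^*(\n_N)$, and hence of $H^*(\n_N)$, is
\begin{equation}\tag{4.1}
\chi_N(x,q)=\prod_\alpha\prod_{k=0}^{N-1}(1-q^kx^\alpha),
\end{equation}
where $\alpha$ runs over the roots of $\n$. The variable $q$ records the degree in $t$. This grading exists only for the truncated algebra, and it reveals classes which cancel in the Euler characteristic of $H^*(\n)^{\otimes N}$.

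\begin{proposition}\label{small}
The nilradicals $B_2[1,2]$, $G_2[1,2]$, $G_2[1]$ and $B_3[3]$ do not have Property M.
\end{proposition}

\begin{proof}
Take $N=2$, and let $\chi_\mu(q)$ be the coefficient of $x^\mu$ in (4.1). The sum of the absolute values of the coefficients of $\chi_\mu(q)$ is at most $\dim H^*(\n_2)_\mu$. By Lemma \ref{semi}, it suffices to find $\mu$ for which this sum exceeds $m_\mu=\dim(H^*(\n)^{\otimes2})_\mu$.

To compute $\chi_\mu$, write $\mu$ in all ways as a sum of roots of $\n$, each used at most twice. A root used once contributes the factor $-(1+q)$, and a root used twice contributes $q$. In rank $2$, let $\alpha$ be the short simple root and $\beta$ the long one.

For $B_2[1,2]$ and $G_2[1,2]$, take $\mu=2\alpha+3\beta$. The decompositions are
$$
\{\alpha,\alpha+\beta,\beta,\beta\},\qquad \{\alpha+\beta,\alpha+\beta,\beta\},\qquad \{2\alpha+\beta,\beta,\beta\},
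$$
so $\chi_\mu=q(1+q)^2-2q(1+q)=q^3-q$. By Kostant's theorem, the weights of $H^*(\n)$ with coefficient of $\alpha$ at most $2$ are $0$, $\alpha$, $\beta$ and $\alpha+2\beta$. Hence $m_\mu=0<2$.

For $G_2[1]$, take $\mu=4\alpha+2\beta$. The decompositions are
\begin{gather*}
\{\alpha,\alpha,\alpha+\beta,\alpha+\beta\},\qquad \{\alpha,\alpha+\beta,2\alpha+\beta\},\qquad \{2\alpha+\beta,2\alpha+\beta\},\\
\{\alpha,3\alpha+2\beta\},\qquad \{\alpha+\beta,3\alpha+\beta\},
\end{gather*}
so $\chi_\mu=q^2-(1+q)^3+q+2(1+q)^2=1+2q-q^3$. The weights of $H^*(\n)$ with coefficient of $\alpha$ at most $4$ are $0$, $\alpha$, $\alpha+\beta$, and $4\alpha+j\beta$ for $j=1,2,3$, each of multiplicity one. Hence $m_\mu=2<4$.

For $B_3[3]$, take $\mu=e_1+e_2+e_3$. Then $\chi_\mu=3(1+q)^2-(1+q)^3=2+3q-q^3$. The components of $H^*(\n)$ of degree at most $3$ in the $e_i$ are the $\mathfrak{gl}_3$-modules with partitions $\emptyset$, $(1)$ and $(2,1)$. In the last one $\mu$ has multiplicity $2$. Hence $m_\mu=4<6$.
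\end{proof}

For the other cases we let $N$ tend to infinity. Put
$$
p(u)=\frac{u^2}2+\frac{u^4}{12}+\frac{u^6}{45}+\frac{u^8}{99},\qquad I_h(s)=\frac1h\int_{s-h}^sp(u)\,du.
$$
The function $I_h(s)$ is increasing for $s\ge h/2$.

\begin{lemma}\label{growth}
Let $h>0$, and let $\vartheta$ be a real linear function on the span of the roots. Suppose that for each root $\alpha$ of $\n$, the interval
$$
J_\alpha=[\vartheta(\alpha)-\tfrac\pi2,\ \vartheta(\alpha)-\tfrac\pi2+h]
$$
is contained in $[-1,1]$, and that $J_\alpha$ or $-J_\alpha$ equals $[s_\alpha-h,s_\alpha]$. Then
\begin{equation}\tag{4.2}
\log\gamma(\n)\ge\dim\n\cdot\log2-\sum_\alpha I_h(s_\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $x^\alpha=e^{2i\vartheta(\alpha)}$ and $q=e^{2ih/N}$ in (4.1). All monomials have absolute value $1$, so
$$
b(\n_N)\ge|\chi_N(x,q)|=\prod_\alpha\prod_{k=0}^{N-1}2\cos\Big(\vartheta(\alpha)-\frac\pi2+\frac{kh}N\Big).
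$$
After taking logarithms and dividing by $N$, the right side becomes a Riemann sum. Therefore
$$
\log\gamma(\n)\ge\sum_\alpha\frac1h\int_{J_\alpha}\log(2\cos u)\,du.
$$
The Taylor series of $-\log\cos u$ has nonnegative coefficients, and begins with the first three terms of $p(u)$. Also
$$
-\log\cos1-\tfrac12-\tfrac1{12}-\tfrac1{45}=0.01007\ldots<\tfrac1{99}.
$$
Hence $-\log\cos u\le p(u)$ on $[-1,1]$, and (4.2) follows.
\end{proof}

\begin{proposition}\label{large}
The nilradicals $A_3[1,2,3]$, $C_3[2]$, $D_4[3,4]$, and those of block types $(2,2,2)$, $(1,3,3)$ and $(1,2,4)$, with the blocks in any order, do not have Property M.
\end{proposition}

\begin{proof}
By Lemma \ref{semi}, it suffices to show that $\log\gamma(\n)>\log b(\n)$.

\smallskip
\textit{The numbers $b(\n)$.} We use Kostant's theorem. For $A_3[1,2,3]$, $b(\n)=4!=24$.

For $C_3[2]$, we have $\rho=(3,2,1)$. Grouping the terms by the last coordinate $1,2,3$ of $w\rho$, we get $b(\n)=12+24+24=60$.

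For $D_4[3,4]$, we have $\rho=(3,2,1,0)$. Grouping the terms by the absolute value $0,1,2,3$ of the last coordinate, we get $b(\n)=64+72+36+16=188$.

For a block type $(n_1,n_2,n_3)$, the number $b(\n)$ is a sum over all ways to split $n_1+n_2+n_3$ consecutive integers into sets $K_1,K_2,K_3$ of these sizes. The summand is
$$
\prod_{j=1}^3\frac{\Delta(K_j)}{\Delta(\{1,\dots,n_j\})},
$$
where $\Delta(K)$ is the product of the positive differences of the elements of $K$. In particular, $b(\n)$ does not depend on the order of the blocks. For $(2,2,2)$, grouping by the partner of the smallest integer gives
$$
b(\n)=6\,(8+24+54+48+40)=1044.
$$
For $(1,3,3)$, grouping by the element of $K_1$ gives
$$
b(\n)=512+960+1800+1800+1800+960+512=8344.
$$
For $(1,2,4)$, take the integers $0,\dots,6$. The terms with $K_1\cup K_2=\{i<j<k\}$ add up to $\frac1{90}(k-i)^2(j-i)(k-j)\binom6i\binom6j\binom6k$. Grouping by $k-i=2,\dots,6$ gives
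$$
b(\n)=368+1428+1824+980+192=4792.
$$

\smallskip
\textit{The choice of $\vartheta$.} In each case except $A_3[1,2,3]$, the roots of $\n$ fall into three classes, on which a linear function can take the constant values $\vartheta_1$, $\vartheta_2$, $\vartheta_1+\vartheta_2$ with arbitrary $\vartheta_1,\vartheta_2$. In type $A$ the classes are the three off-diagonal blocks. For $C_3[2]$ and $D_4[3,4]$ they are $\{e_i-e_n\}$, $\{e_i+e_n\}$ and $\{e_i+e_j\}$, where $n$ is the rank and $i,j<n$. Let $d_1,d_2,d_3$ be the sizes of the classes.

Put $\vartheta_j=\frac\pi2-s_j$ for $j=1,2$. Then $s_\alpha$ takes on the three classes the values $s_1,s_2,s_3$, where
\begin{equation}\tag{4.3}
s_1+s_2+s_3=\frac\pi2+h.
\end{equation}
This condition is symmetric, so the classes may be listed in any order. In the table below, $s_1+s_2+s_3=1.571+h$. To satisfy (4.3) one decreases $s_3$ by $1.571-\frac\pi2$, which only improves the bound.

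For $A_3[1,2,3]$, divide the roots into three classes by height. Take $h=0.8$, and let $\vartheta$ equal $\frac\pi2-0.99$ on each simple root. The values of $s_\alpha$ are then $0.99$, $1.98-\frac\pi2$ and $\pi-2.17$. They exceed $h/2$, and are bounded above by the values in the table.

\begin{center}
\small
\begin{tabular}{lllll}
$\n$ & $d_1,d_2,d_3$ & $h$ & $s_1,s_2,s_3$ & upper bounds for $I_h(s_j)$\\ \hline
$A_3[1,2,3]$ & $3,2,1$ & $0.8$ & $0.99,\ 0.41,\ 0.972$ & $0.2256,\ 0.0272,\ 0.2127$\\
$C_3[2]$ & $2,2,3$ & $0.7$ & $0.8,\ 0.8,\ 0.671$ & $0.1307,\ 0.1307,\ 0.0756$\\
$D_4[3,4]$ & $3,3,3$ & $0.7$ & $0.757,\ 0.757,\ 0.757$ & $0.1100,\ 0.1100,\ 0.1100$\\
$(2,2,2)$ & $4,4,4$ & $0.7$ & $0.757,\ 0.757,\ 0.757$ & $0.1100,\ 0.1100,\ 0.1100$\\
$(1,3,3)$ & $3,3,9$ & $0.6$ & $0.84,\ 0.84,\ 0.491$ & $0.1744,\ 0.1744,\ 0.0341$\\
$(1,2,4)$ & $2,4,8$ & $0.6$ & $0.98,\ 0.69,\ 0.501$ & $0.2773,\ 0.0959,\ 0.0362$
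\end{tabular}
\end{center}

All the intervals lie in $[-1,1]$. The last column is obtained by evaluating the antiderivative
$$
\frac{u^3}6+\frac{u^5}{60}+\frac{u^7}{315}+\frac{u^9}{891}
$$
of $p$ at the endpoints and rounding the result upwards. Since $\log2>0.693147$, the bound (4.2) gives:

\begin{center}
\small
\begin{tabular}{l|cccccc}
$\n$ & $A_3[1,2,3]$ & $C_3[2]$ & $D_4[3,4]$ & $(2,2,2)$ & $(1,3,3)$ & $(1,2,4)$\\ \hline
$\log\gamma(\n)>$ & $3.214$ & $4.102$ & $5.248$ & $6.997$ & $9.043$ & $8.476$\\
$\log b(\n)<$ & $3.179$ & $4.095$ & $5.237$ & $6.951$ & $9.030$ & $8.475$
\end{tabular}
\end{center}

In each column the upper number is the larger one.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
Let $\n$ be the nilradical of a parabolic subalgebra of a complex simple Lie algebra. In type $A$, assume that the block type is not a permutation of $(1,2,2)$ or $(1,2,3)$. Then $\n$ has Property M if and only if one of the following holds:
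\begin{enumerate}
\item $\n$ is abelian;
\item $\n$ is a Heisenberg algebra;
\item $\n$ has block type $(1,1,c)$ or $(c,1,1)$.
\end{enumerate}
Otherwise there is $\kappa>1$ such that $b(\n_N)\ge\kappa^Nb(\n)^N$ for all large $N$.
\end{theorem}

\begin{proof}
An abelian algebra obviously has Property M, and cases (2) and (3) are covered by Theorem \ref{pos}. The last assertion follows from Lemma \ref{semi}. It remains to show that each nilradical outside the list \textit{fails}, that is, does not have Property M. By Corollary \ref{levi}, it suffices to find a Levi subsystem which yields one of the algebras of Propositions \ref{small} and \ref{large}. We take $\xi$ dominant and nonzero.

\smallskip
\textit{Type $A$.} With two blocks, $\n$ is abelian. With four or more, keep one coordinate from each of four blocks; this yields $A_3[1,2,3]$.

Suppose there are three blocks, of sizes $a\le b\le c$ in some order. If $b=1$, we are in case (2) or (3). Otherwise, omitting coordinates, we obtain the sizes $2,2,2$ if $a\ge2$; the sizes $1,3,3$ if $a=1$ and $b\ge3$; and the sizes $1,2,4$ if $a=1$, $b=2$ and $c\ge4$. Only the two excluded types are left.

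\smallskip
\textit{Types $B_n$ and $C_n$.} If $\xi$ has two different nonzero coordinates, keeping these two yields $B_2[1,2]$. So we may assume that $\xi=(1,\dots,1,0,\dots,0)$, with $k$ ones.

In type $B_n$, the nilradical is abelian for $k=1$ and Heisenberg for $k=2$. For $k\ge3$, the first three coordinates yield $B_3[3]$. In type $C_n$, it is Heisenberg for $k=1$ and abelian for $k=n$. For $1<k<n$, the coordinates $1,2,n$ yield $C_3[2]$.

\smallskip
\textit{Type $D_4$ with at least two crossed nodes.} Suppose that the central node is crossed. By symmetry, we may assume that node $1$ is crossed too. Then $\xi_1>\xi_2>\xi_3\ge0$, so $\xi$ vanishes on no root of the subsystem $D_3=A_3$ given by the first three coordinates. This yields $A_3[1,2,3]$.

Suppose that the central node is not crossed. If all three outer nodes are crossed, contracting one bond yields $A_3[1,2,3]$. If exactly two are, then $\n\simeq D_4[3,4]$. So all these nilradicals fail.

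\smallskip
\textit{Types $D_n$ and $E_n$ with at least two crossed nodes.} Choose two crossed nodes. Choose one bond on each of the three arms of the diagram, so that at least one chosen bond separates these two nodes. Contracting all other bonds, we get $D_4$ with at least two crossed nodes.

\smallskip
\textit{The nilradicals $D_n[k]$.} They are abelian for $k=1,n-1,n$, and Heisenberg for $k=2$. For $3\le k\le n-2$, the coordinates $1,2,3,n$ yield $D_4[3,4]$.

\smallskip
\textit{The nilradicals $E_n[k]$.} Normalize $\xi(\alpha_k)=1$. Consider the extended Dynkin diagram, whose extra node $\alpha_0$ is the lowest root, and put $m=-\xi(\alpha_0)$. If $m=1$, then $\n$ is abelian. If $\alpha_k$ is adjacent to $\alpha_0$, then $\n$ is Heisenberg. Assume that neither holds.

Cut one bond on each of the three arms of the extended diagram, and add up the roots in each of the four resulting pieces. We get four roots $\beta_1,\dots,\beta_4$, where $\beta_2$ comes from the central piece and $\beta_1$ from the piece containing $\alpha_0$. They form a base of a subsystem of type $D_4$. This is a Levi subsystem, since no simply laced root system of rank $4$ properly contains $D_4$.

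If $\alpha_k$ lies on an arm not containing $\alpha_0$, cut the three bonds at the branch node. The values of $\xi$ on $\beta_1,\dots,\beta_4$ are $-m,0,0,1$, for a suitable numbering of the last two. In the standard coordinates of $D_4$,
$$
\xi=(\tfrac12-m,\tfrac12,\tfrac12,\tfrac12),\qquad m\ge2.
$$
Otherwise $\alpha_k$ is the branch node or lies on the arm containing $\alpha_0$, and $m\ge3$. On this arm, cut the bond next to $\alpha_k$ in the direction of $\alpha_0$. The values of $\xi$ are then $-m,1,0,0$, so
$$
\xi=(1-m,1,0,0),\qquad m\ge3.
$$
In both cases, the dominant conjugate of $\xi$ has two crossed nodes in $D_4$. Hence $\n$ fails.

\smallskip
\textit{Type $F_4$.} If node $3$ or node $4$ is crossed, contract the bond between them. We get $B_3$ with node $3$ crossed, which fails by the case of type $B$.

Suppose that neither is crossed, and put $a=\xi(\alpha_1)$, $b=\xi(\alpha_2)$. Then $\xi=(a+2b,a+b,b,0)$. If $b>0$, the roots in the plane of $e_1,e_2$ yield $B_2[1,2]$. If $b=0$, then $\n=F_4[1]$ is Heisenberg.

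\smallskip
\textit{Type $G_2$.} The nilradical $G_2[2]$ is Heisenberg, and the other two fail by Proposition \ref{small}.
\end{proof}

The excluded parabolic subalgebras are neither minimal nor maximal, so we obtain:

\begin{corollary}
Let $\mathfrak g$ be a complex simple Lie algebra.
\begin{enumerate}
\item The nilradical of a Borel subalgebra of $\mathfrak g$ has Property M if and only if $\mathfrak g$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$.
\item The nilradical of a maximal parabolic subalgebra of $\mathfrak g$ has Property M if and only if it is abelian or Heisenberg.
\end{enumerate}
\end{corollary}

The semisimple case reduces to the simple one: by the K\"unneth formula and Lemma \ref{semi}, a direct sum has Property M if and only if each summand does.

\begin{remark}
The block types $(1,2,2)$ and $(1,2,3)$ remain open. Here $b(\n)=116$ and $728$, so $\log b(\n)\approx4.754$ and $6.590$. The best lower bounds for $\log\gamma(\n)$ that we found by the method of \S 4 are about $4.733$ and $6.584$, which is not enough. By the Remark in \S 3, the order of the blocks is immaterial. By Corollary \ref{levi}, a failure for $(1,2,2)$ would settle both cases.
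\end{remark}

\end{document}
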